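\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{prop}[tm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[tm]{Definition}
\newtheorem{ex}[tm]{Example}
\newtheorem{rem}[tm]{Remark}
\newtheorem{nots}[tm]{Notations}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\K{{\mathcal K}}
\def\hatC{\widehat C}
\def\id{{\rm id}}
\def\e{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\cst{$C^*$}
\let\phi\varphi

\begin{document}
\title{The range of the $C^*$-envelope duality for locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuznetsova extended Pontryagin duality to Moore groups by means of \cst-envelopes. We prove that her duality diagram closes for a locally compact group $G$ if and only if $G$ is a SIN-group without finitely generated subgroups of a kind which we call singular. This covers all amenable and all maximally almost periodic SIN-groups. It excludes infinite simple Kazhdan groups, which answers a question of Akbarov in the negative. A modified functor gives a duality for all SIN-groups and for no other groups. We also show that no choice of envelope or tensor product gives such a theory for all groups with Hopf algebras in the strict sense.
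\end{abstract}
\maketitle

\section{Introduction}

We study how far one can carry the extension of Pontryagin duality proposed by Yu.~Kuznetsova \cite{kuz}.

Her construction makes no use of the Haar measure. It alternates two operations. The first takes a locally convex space $A$ to its conjugate space $A^\star$, with the topology of uniform convergence on totally bounded sets. The second takes a topological *-algebra $A$ to its \cst-envelope $A^\Diamond$, the Hausdorff completion for all continuous \cst-seminorms. Starting from the algebra $C(G)$ of continuous functions on a locally compact group $G$, one obtains the algebra $M_c(G)$ of compactly supported measures, a pro-\cst-algebra $\hatC(G)$, and a subalgebra $\K(G)$ of $C(G)$:
\begin{equation}\label{square}
\xymatrix @R=2pc @C=5pc{
C(G)\ar@{|->}[r]^{\star} & M_c(G)\ar[d]^{\Diamond}\\
\K(G)\ar@{-->}[u]^{\Diamond} & \hatC(G)\ar@{|->}[l]_{\star}}
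\end{equation}
We call $G$ \emph{reflexive} if the diagram closes, that is, if the inclusion $\K(G)\subset C(G)$ extends to an isomorphism $\K(G)^\Diamond\to C(G)$.

The main theorem of \cite{kuz} states that Moore groups (those whose irreducible representations are finite-dimensional) are reflexive, and that for them $C(G)$ and $\hatC(G)$ are Hopf algebras for the stereotype tensor product $\odot$. Gaps in the proof were repaired by S.~Akbarov \cite{akb-env,akb-moore}, who uses a slightly different envelope. He also found the characters of $\K(G)$ for amenable discrete groups \cite[Lemma 5.2.34]{akb-geom}, which gives their reflexivity. In the introduction to \cite{akb-geom} he observes that the natural limits of the theory are unknown, and asks whether it holds for all discrete groups.

Our main result, Theorem \ref{main}, is that \emph{$G$ is reflexive if and only if it is a SIN-group and contains no singular subgroup}. Singular groups are abstract finitely generated groups, defined in section \ref{sec-discrete}. For nontrivial groups they lie between two classical conditions:
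\begin{equation}\label{chain}
\begin{matrix}\text{Kazhdan and minimally}\\ \text{almost periodic}\end{matrix}
\ \Longrightarrow\ \text{singular}\ \Longrightarrow\
\begin{matrix}\text{no nontrivial}\\ \text{amenable trace.}\end{matrix}
\end{equation}
It follows that amenable SIN-groups, maximally almost periodic SIN-groups and discrete groups with Kirchberg's factorization property are reflexive. Infinite simple Kazhdan groups are not, so the answer to Akbarov's question is negative. Section \ref{sec-amalgams} shows that neither end of \eqref{chain} can replace singularity in the criterion. Our definition of singular groups is analytic, and we have no combinatorial description of them.

On a SIN-group the obstruction splits off as a direct factor of $\K(G)^\Diamond$, and it can be removed. Theorem \ref{duality} gives \emph{a category of pro-\cst-bialgebras with a Haar-free duality functor, which contains $C(G)$ if and only if $G$ is a SIN-group}. On the algebras of a Moore group this functor is that of \cite{kuz}. It uses only representations with a unitary generator. This idea goes back to Kirchberg, and for \cst-algebras it is developed in \cite{ng} and \cite{kuz2}, where $C_0(G)$ is put in duality with $C^*(G)$ for all $G$.

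These bialgebras need not be Hopf algebras in the strict sense, and section \ref{sec-strict} shows that this is unavoidable. The Hopf property of \cite{kuz} forces $G$ to be a Moore group, and a certain discrete nilpotent group is out of reach for any envelope and any tensor product.

\section{Envelopes and characters}

\begin{nots}
Representations of groups are unitary, and $I_X$ is the indicator function of a set $X$. For \cst- and pro-\cst-algebras, $\otimes$ is the minimal tensor product. A continuous map is \emph{proper} if inverse images of compact sets are compact.
\end{nots}

We take the following elementary facts from \cite[Sections 2--4]{kuz}. There is a continuous homomorphism $\delta:t\mapsto\delta_t$ of $G$ into the unitary group of $\hatC(G)$, whose image spans a dense subspace. Every norm continuous representation of $G$ extends to $\hatC(G)$. The space $\K(G)$ consists of the coefficients of these representations, and is a unital *-algebra under the pointwise operations. We write $f(x)$ for the value of $f\in\K(G)$ at $x\in\hatC(G)$, so that $f(\delta_t)=f(t)$. If $G$ is Abelian, $\hatC(G)=C(\widehat G)$. If $G$ is discrete, $\hatC(G)=C^*(G)$ and $\K(G)$ is the Fourier--Stieltjes algebra $B(G)$.

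\begin{definition}
Let $\Omega(G)$ be the set of $x\in\hatC(G)$ such that $f\mapsto f(x)$ is a unital *-homomorphism $\K(G)\to\C$.
\end{definition}

Equivalently, the trivial representation $\e$ takes the value $1$ at $x$, and
\begin{equation}\label{grouplike}
(\pi\otimes\rho)(x)=\pi(x)\otimes\rho(x),\qquad \bar\pi(x)=\overline{\pi(x)}
\end{equation}
for all norm continuous $\pi,\rho$. Hence $\Omega(G)$ is a closed subset containing $\delta(G)$, stable under products and adjoints. A continuous homomorphism $G\to G'$ induces a *-homomorphism $\hatC(G)\to\hatC(G')$ which maps $\Omega(G)$ to $\Omega(G')$.

\begin{lm}\label{envelope}
\textup{(1)} The continuous \cst-seminorms on $\K(G)$ are the seminorms $p_X(f)=\sup_{x\in X}|f(x)|$ with $X\subset\Omega(G)$ compact. The completion for $p_X$ is $C(X)$.

\textup{(2)} Let $\delta(G)\subset Y\subset\Omega(G)$. The natural map $\varprojlim C(X)\to C(G)$, with $X$ running over compact subsets of $Y$, is an isomorphism if and only if $\delta:G\to Y$ is a proper bijection.

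In particular, $G$ is reflexive if and only if $\delta:G\to\Omega(G)$ is a proper bijection.
\end{lm}
\begin{proof}
(1) Each $p_X$ is a continuous \cst-seminorm, and the completion is $C(X)$ by the Stone--Weierstrass theorem. Let $p$ be any continuous \cst-seminorm. As $\hatC(G)$ is complete, $p\le p_T$ for a compact absolutely convex set $T\subset\hatC(G)$. By the bipolar theorem, every linear functional dominated by $p$ is given by a point of $T$. So the involutive characters dominated by $p$ form a compact set $X\subset\Omega(G)\cap T$, and $p=p_X$ by Gelfand's theorem.

(2) Sufficiency is clear. If the map is an isomorphism, then $\K(G)$ is dense in $C(G)$, so $\delta$ is injective. Moreover, for each compact $X\subset Y$ we have $p_X\le c\,p_{\delta(Q)}$ with some constant $c$ and compact $Q\subset G$. Since $\K(G)$ is dense in $C(X\cup\delta(Q))$, this forces $X\subset\delta(Q)$.
\end{proof}

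Recall that $G$ is a \emph{SIN-group} if its identity has a base of neighbourhoods invariant under conjugation. The compact subgroup in the next proof is constructed as in the Kakutani--Kodaira theorem.

\begin{prop}\label{necessity}
If $\delta:G\to\delta(G)$ is a proper bijection, then $G$ is a SIN-group.
\end{prop}
\begin{proof}
Otherwise there is an open neighbourhood $U$ of $e$ such that every neighbourhood of $e$ has a conjugate not contained in $U$. Choose inductively compact symmetric neighbourhoods $V_n\subset U$ and elements $g_n\in G$, $v_n\in V_n$ such that
$$
w_n=g_nv_ng_n^{-1}\notin U,\qquad V_{n+1}^2\subset V_n,\qquad g_i^{\pm1}V_{n+1}g_i^{\mp1}\subset V_n\quad(i\le n).
$$
Then $K=\bigcap V_n\subset U$ is a compact subgroup normalized by all $g_i$. For a continuous \cst-seminorm $p$ on $\hatC(G)$ put $d_p(t)=\min_{k\in K}p(\delta_t-\delta_k)$. This function is continuous, vanishes on $K$ and is invariant under conjugation by the $g_i$. Hence $d_p(w_n)=d_p(v_n)\to0$.

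It follows that every neighbourhood of the compact set $\delta(K)$ contains almost all $\delta_{w_n}$, so $\delta(K)\cup\{\delta_{w_n}:n\ge1\}$ is compact. By properness, $(w_n)$ has a cluster point $w$, and $w\notin U$. But $d_p(w)=0$ for all $p$, so $\delta_w\in\delta(K)$ and $w\in K$, a contradiction.
\end{proof}

\section{Discrete groups and singular subgroups}\label{sec-discrete}

In this section all groups are discrete, and we regard $\Gamma$ as a subset of $C^*(\Gamma)$. States are identified with normalized positive definite functions, and $\lambda$ is the regular representation. We often use that, for a fixed $x\in C^*(\Gamma)$, the map $f\mapsto f(x)$ is continuous for pointwise convergence on bounded subsets of $B(\Gamma)$.

\begin{lm}\label{basic}
Let $x\in\Omega(\Gamma)$. Then:
\begin{enumerate}
\item $\|x\|\le1$;
\item if $H$ is a subgroup and $I_H(x)\ne0$, then $x\in\Omega(H)\subset C^*(H)$;
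\item either $x\in\Gamma$ or $\lambda(x)=0$.
\end{enumerate}
\end{lm}
\begin{proof}
(1) We have $\|\pi(x)\|^n=\|\pi^{\otimes n}(x)\|\le\|x\|$ for all $\pi$ and $n$.

(2) As $I_H$ is idempotent, $I_H(x)=1$. For the conditional expectation $E$ onto $C^*(H)$ we get $f(Ex)=(I_Hf)(x)=f(x)$ for all $f\in B(\Gamma)$, so $x=Ex$. Since the restriction map $B(\Gamma)\to B(H)$ is onto, $x\in\Omega(H)$.

(3) If $\lambda(x)\ne0$, then $I_{\{e\}}(t^{-1}x)\ne0$ for some $t\in\Gamma$, and $t^{-1}x=e$ by (2).
\end{proof}

In particular, $\Gamma$ is reflexive if and only if $\Omega(\Gamma)=\Gamma$, because $\Gamma$ is uniformly discrete in $C^*(\Gamma)$.

\begin{definition}
A nontrivial group $H$ is \emph{singular} if there is a positive element $a\in\Omega(H)$ such that $\phi(a)<1$ for every state $\phi$ other than the constant function $1$.
\end{definition}

By Kadison's theorem, the self-adjoint elements of a unital \cst-algebra are exactly the continuous real affine functions on its state space. So the definition asks for a continuous affine function $\chi$ from the normalized positive definite functions on $H$ to $[0,1]$ such that
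$$
\chi(\phi\psi)=\chi(\phi)\chi(\psi),\qquad\chi(\bar\phi)=\chi(\phi),\qquad\chi^{-1}(1)=\{1\}.
$$

\begin{prop}\label{support}
Singular groups are finitely generated. A discrete group $\Gamma$ satisfies $\Omega(\Gamma)=\Gamma$ if and only if it has no singular subgroup.
\end{prop}
\begin{proof}
Let $a\in\Omega(\Gamma)$ be positive, and let $\Sigma$ be the set of subgroups $H$ with $I_H(a)=1$. The function $H\mapsto I_H(a)$ is continuous for pointwise convergence and takes only the values $0$ and $1$. Also $\Sigma$ contains $\Gamma$ and is stable under finite intersections. Therefore $\Sigma$ has a least element $H_a$. As $H_a$ is the limit of its finitely generated subgroups, one of them is in $\Sigma$, so $H_a$ is finitely generated. If $\Gamma$ is singular and $a$ is as in the definition, then $I_{H_a}(a)=1$ gives $H_a=\Gamma$. This proves the first statement.

Let $x\in\Omega(\Gamma)\setminus\Gamma$ and $a=x^*x$. By Lemma \ref{basic}, $\lambda(a)=0$, so $H_a\ne\{e\}$, and $a\in\Omega(H_a)$. Let $\phi$ be a state of $H_a$ with $\phi(a)=1$. The state $\psi=(2+\phi+\bar\phi)/4$ takes values in $[0,1]$ on $H_a$, and $\psi^n\to I_H$ pointwise, where $H$ is the subgroup $\{t:\phi(t)=1\}$. Then $I_H(a)=\lim\psi(a)^n=1$, so $H=H_a$ and $\phi=1$. Thus $H_a$ is singular.

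Conversely, a singular subgroup gives a positive element $a\in\Omega(\Gamma)$ with $I_{\{e\}}(a)<1$. It is not in $\Gamma$, since the only positive unitary is $1$.
\end{proof}

A tracial state $\tau$ on $C^*(H)$ is \emph{amenable} if $s\otimes t\mapsto\tau(st^{-1})$ extends to a state of $C^*(H)\otimes C^*(H)$. Amenable traces pull back along homomorphisms, and they include the normalized characters of finite-dimensional representations. A group has the \emph{factorization property} if $I_{\{e\}}$ is an amenable trace. Amenable groups and residually finite groups have it. See \cite{kirchberg} and \cite[Chapter 6]{BO}.

A group is \emph{minimally almost periodic} if all its finite-dimensional representations are trivial. For any representation $\pi$, let $e_\pi$ be the projection onto the closed span of its finite-dimensional subrepresentations. If $\pi$ has no such subrepresentation, then no $\pi\otimes\rho$ has a nonzero invariant vector \cite[Proposition A.1.12]{BHV}. This gives the well-known identities (compare \cite{walter75})
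\begin{equation}\label{ap}
e_{\pi\otimes\rho}=e_\pi\otimes e_\rho,\qquad e_{\bar\pi}=\overline{e_\pi}.
\end{equation}
If $H$ has Kazhdan's property (T), then $C^*(H)$ contains the \emph{Kazhdan projection}, which acts in each representation as the projection onto the invariant vectors \cite{AW}. Such projections were recently used by Han \cite{han} for a different counterexample, on characters of compact quantum groups.

\begin{prop}\label{bounds}
\textup{(1)} A nontrivial minimally almost periodic Kazhdan group is singular.

\textup{(2)} The only amenable trace of a singular group is the constant $1$. In particular, every homomorphism of a singular group to a compact group, a linear group, or a discrete group with the factorization property is trivial.
\end{prop}
\begin{proof}
(1) The Kazhdan projection $p$ satisfies $\pi(p)=e_\pi$ for all $\pi$, so $p\in\Omega(H)$ by \eqref{ap}. If $\phi(p)=1$ for a state $\phi$, then the cyclic vector of $\phi$ is invariant and $\phi=1$.

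(2) Let $a$ be as in the definition, let $\tau$ be an amenable trace, and let $\omega$ be the state with $\omega(s\otimes t)=\tau(st^{-1})$. For the comultiplication $\Delta t=t\otimes t$ we have $\omega\circ\Delta=\e$, and $\Delta a=a\otimes a$ by \eqref{grouplike}. Since $0\le a\le1$,
$$
1=\e(a)=\omega(a\otimes a)\le\omega(a\otimes1)=\tau(a),
$$
so $\tau=1$. For compact groups apply the Peter--Weyl theorem. For linear groups apply Malcev's theorem that finitely generated linear groups are residually finite.
\end{proof}

The passage to non-discrete groups rests on the following lifting property.

\begin{lm}\label{lifting}
Let $M$ be a normal subgroup of a group $E$, and suppose that each element of $E$ induces an inner automorphism of $M$. If $H=E/M$ is singular, then $E$ has a singular subgroup.
\end{lm}
\begin{proof}
The centralizer of $M$ maps onto $H$. Replacing $E$ by it, we may assume that $M$ is central. Let $a\in\Omega(H)$ be as in the definition of singularity. We construct $b\in\Omega(E)$ with image $a$. Then $b\notin E$, and Proposition \ref{support} applies.

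For $\gamma\in\widehat M$, let $P_\gamma$ be the set of states of $E$ equal to $\gamma$ on $M$. It is the state space of the quotient of $C^*(E)$ by the ideal generated by all $z-\gamma(z)$, $z\in M$. The union $P$ of the $P_\gamma$ is compact, stable under products and conjugation, and contains all pure states. For $\phi,\psi\in P_\gamma$ the function $\phi\bar\psi$ is a state of $H$. Put
$$
\chi(\phi)=\big((\phi\bar\phi)(a)\big)^{1/2},\qquad\phi\in P.
$$
Then $\chi$ is continuous and multiplicative, $\chi(\bar\phi)=\chi(\phi)$, and $\chi(\phi)=\phi(a)$ for states of $H$. For $\phi,\psi\in P_\gamma$ the number $(\phi\bar\psi)(a)$ is non-negative, so it equals its conjugate $(\psi\bar\phi)(a)$. Its square is therefore $(\phi\bar\psi\psi\bar\phi)(a)$, whence
$$
(\phi\bar\psi)(a)=\chi(\phi)\chi(\psi).
$$
Consequently $\chi$ is affine on $P_\gamma$. By Kadison's theorem there is a self-adjoint $b_\gamma\in C^*(E)$ with $\phi(b_\gamma)=\chi(\phi)$ on $P_\gamma$.

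Fix $\eta>0$. By compactness of $P$, each $\gamma$ has a neighbourhood $O_\gamma$ such that $|\phi(b_\gamma)-\chi(\phi)|<\eta$ for $\phi\in P_{\gamma'}$, $\gamma'\in O_\gamma$. Take a finite partition of unity $(h_i)$ on $\widehat M$ subordinate to sets $O_{\gamma_i}$, and regard the $h_i$ as central elements of $C^*(E)$. For $\phi\in P_\gamma$ we have $\phi(h_ib_{\gamma_i})=h_i(\gamma)\phi(b_{\gamma_i})$. So the self-adjoint element $b^\eta=\sum h_ib_{\gamma_i}$ satisfies $|\phi(b^\eta)-\chi(\phi)|<\eta$ on $P$.

As $P$ contains the pure states, $\|b^\eta-b^{\eta'}\|\le\eta+\eta'$. The limit $b$ as $\eta\to0$ satisfies $\phi(b)=\chi(\phi)$ on $P$, so its image in $C^*(H)$ is $a$. The identities $(\phi\psi)(b)=\phi(b)\psi(b)$ and $\bar\phi(b)=\overline{\phi(b)}$ hold for pure states. They extend to all states by the Krein--Milman theorem, applied in each variable in turn, and then to $B(E)$ by linearity. Thus $b\in\Omega(E)$.
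\end{proof}

\section{Characters and SIN-groups}

In this section $G$ is a SIN-group. By \cite[Theorem 2.13]{GM}, it has an open normal subgroup $N\simeq\R^n\times K$ with $K$ compact. The subgroup $K$ is characteristic in $N$, hence normal in $G$. Put $D=G/N$, and let $q:\hatC(G)\to C^*(D)$ be the induced map.

The next proof follows the coset argument of \cite[Section 6]{kuz}. The description of unitary characters is an analogue of Walter's theorem for $B(G)$ \cite{walter72}.

\begin{prop}\label{unitary}
For $x\in\Omega(G)$, the conditions $x\in\delta(G)$, $q(x)\in D$, and ``$x$ is unitary'' are equivalent. The set $\delta(G)$ is open and closed in $\Omega(G)$, and $\delta:G\to\delta(G)$ is a proper bijection.
\end{prop}
\begin{proof}
We first show that $\delta:N\to\Omega(N)$ is a proper bijection. The irreducible representations of $N$ are $\xi\otimes\sigma$ with $\xi\in\widehat{\R^n}$, $\sigma\in\widehat K$, and they separate the points of $\hatC(N)$. The image of $x\in\Omega(N)$ in $\hatC(\R^n)=C(\widehat{\R^n})$ is the function $\xi\mapsto\xi(x)$. By \eqref{grouplike} it is a unitary character, so it is the evaluation at a point $v\in\R^n$. By Pontryagin duality $v$ depends continuously on $x$. By Tannaka's theorem \cite[30.5]{HR} there is $k\in K$ with $\sigma(x)=\sigma(k)$ for all $\sigma$. Now \eqref{grouplike} gives $x=\delta_{(v,k)}$. Injectivity of $\delta$ is clear, and properness follows from the continuity of $v$.

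Let $\pi$ be a norm continuous representation of $N$. In the induced representation $T$ of $G$, an element $t\in N$ acts as a direct sum of operators $\pi(sts^{-1})$. As $G$ is a SIN-group, $T$ is norm continuous. For $\mu\in M_c(G)$ the operator $\pi(\mu|_N)$ is a compression of $T(\mu)$. Hence $\mu\mapsto\mu|_N$ extends to a continuous linear map $E:\hatC(G)\to\hatC(N)$, whose transpose extends functions by zero. If $x\in\Omega(G)$ and $I_N(x)=1$, it follows that $Ex\in\Omega(N)$. Then $Ex=\delta_t$ for some $t\in N$, and
$$
f(x)=(I_Nf)(x)=(f|_N)(Ex)=f(t),\qquad f\in\K(G).
$$
So $x=\delta_t$. Translating, we see that $q(x)\in D$ implies $x\in\delta(G)$.

By Lemma \ref{basic}(3), the continuous function $\|\lambda(q(x))\|$ equals $1$ on $\delta(G)$ and $0$ on the rest of $\Omega(G)$. This proves the equivalences, and that $\delta(G)$ is open and closed.

If $\delta_t=1$, then applying $q$ gives $t\in N$, and applying $E$ gives $t=e$. If $X\subset\delta(G)$ is compact, then $q(X)$ is finite. After splitting and translating $X$, we may assume $X\subset\delta(N)$. Then $\delta^{-1}(X)$ is the inverse image in $N$ of the compact set $E(X)\subset\Omega(N)$, so it is compact.
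\end{proof}

From now on, a singular subgroup of a topological group means any subgroup which is singular as an abstract group. It need not be closed.

\begin{prop}\label{lift}
If $D$ has a singular subgroup, then so has $G$.
\end{prop}
\begin{proof}
Let $H\subset D$ be singular. It acts linearly on $N/K\simeq\R^n$ by conjugation, and this action is trivial by Proposition \ref{bounds}(2). By Lemma \ref{lifting}, $G/K$ has a singular subgroup $H'$.

Since $G$ is a SIN-group, the automorphisms of $K$ induced by $G$ form an equicontinuous group. By Ascoli's theorem its closure is a compact group $A$ of automorphisms, in which the inner automorphisms form a closed normal subgroup $A_0$. The homomorphism $H'\to A/A_0$ is trivial by Proposition \ref{bounds}(2). So Lemma \ref{lifting} applies to the inverse image of $H'$ in $G$, with $M=K$.
\end{proof}

\section{Duality theorems}

\begin{tm}\label{main}
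For a locally compact group $G$ the following are equivalent:
\begin{enumerate}
\item $G$ is reflexive;
\item $G$ is a SIN-group and has no singular subgroup;
\item $G$ is a SIN-group and its discrete quotient $D=G/N$ has no singular subgroup.
\end{enumerate}
For every SIN-group, $\K(G)^\Diamond=C(G)\times\varprojlim C(X)$, where $X$ runs over the compact subsets of\/ $\Omega(G)\setminus\delta(G)$.
\end{tm}
\begin{proof}
(1)$\Rightarrow$(2). By Lemma \ref{envelope} and Proposition \ref{necessity}, $G$ is a SIN-group and $\Omega(G)=\delta(G)$. Suppose that $H\subset G$ is singular, and let $a\in\Omega(H)$ be as in the definition. The image of $a$ in $\hatC(G)$ is a positive element of $\delta(G)$, so it equals $1$. Take $t\in H$, $t\ne e$. As $\delta_t\ne1$, some state $\phi\in\K(G)$ has $\phi(t)\ne1$. But $(\phi|_H)(a)=\phi(1)=1$, a contradiction.

(2)$\Rightarrow$(3) is Proposition \ref{lift}.

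(3)$\Rightarrow$(1). By Proposition \ref{support}, $\Omega(D)=D$. By Proposition \ref{unitary}, $\delta:G\to\Omega(G)$ is a proper bijection, and Lemma \ref{envelope} applies.

The last formula follows from Lemma \ref{envelope}(1) and Proposition \ref{unitary}.
\end{proof}

Together with Proposition \ref{bounds}, this gives:

\begin{cor}\label{classes}
A SIN-group $G$ is reflexive in each of the following cases:
\begin{enumerate}
\item $G$ is amenable;
\item $G$ is maximally almost periodic;
\item $D$ is linear or has the factorization property;
\item every nontrivial finitely generated subgroup of $D$ has an amenable trace other than $1$.
\end{enumerate}
It is not reflexive if $G$ or $D$ contains a nontrivial subgroup which, as a discrete group, is Kazhdan and minimally almost periodic.
\end{cor}

\begin{rem}
Finitely presented infinite simple Kazhdan groups exist \cite{CR}. They are minimally almost periodic by Malcev's theorem, so they are not reflexive. This applies equally to Akbarov's version of the theory. For a discrete group $\Gamma$, his continuous envelope of $M_c(\Gamma)$ is also $C^*(\Gamma)$ \cite[Proposition 5.28]{akb-env}, and continuous involutive characters of $\K(\Gamma)$ extend to its envelope by definition. The Kazhdan projection is such a character. It is an idempotent different from the counit, whereas the characters of $C(\Gamma)$ form a group. So there is not even a non-canonical isomorphism of bialgebras between $C(\Gamma)$ and its second dual.
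\end{rem}

We now change the functor so as to remove the second factor of $\K(G)^\Diamond$.

\begin{definition}
A \emph{coinvolutive bialgebra} is a unital pro-\cst-algebra $A$ with the following structure:
\begin{itemize}
\item continuous unital *-homomorphisms $\Delta:A\to A\otimes A$ and $\e:A\to\C$, which make $A$ a coalgebra;
\item a continuous *-antiautomorphism $S$ with $S^2=\id$ and $\Delta S=\theta(S\otimes S)\Delta$, where $\theta$ is the flip.
\end{itemize}
A \emph{morphism} is a continuous unital *-homomorphism commuting with $\Delta$, $\e$ and $S$.
\end{definition}

The space $A^\star$ is then a unital *-algebra, with $fg=(f\otimes g)\Delta$ and $f^*(a)=\overline{f(S(a)^*)}$. This structure determines $\Delta$, $\e$ and $S$. A continuous unital *-homomorphism is a morphism if and only if its transpose is a unital *-homomorphism. Both $C(G)$ and $\hatC(G)$ are coinvolutive bialgebras, the latter with $\Delta\delta_t=\delta_t\otimes\delta_t$ and $S\delta_t=\delta_{t^{-1}}$.

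An element $U\in A\otimes B$ gives the slice maps
$$
U_l:A^\star\to B,\ \ f\mapsto(f\otimes\id)U,\qquad U_r:B^\star\to A,\ \ g\mapsto(\id\otimes g)U,
$$
and each of them determines $U$. They are continuous, because $U$ is a limit of finite sums of elementary tensors, so that each slice map takes equicontinuous sets to totally bounded sets.

\begin{definition}
Let $A^\vee$ be the Hausdorff completion of $A^\star$ for the seminorms $\|U_l(\cdot)\|$, where $B$ is a unital \cst-algebra, $U\in A\otimes B$ is \emph{unitary}, and $U_l$ is a unital *-homomorphism.

Two coinvolutive bialgebras $A$, $B$ are \emph{dual} if there is a unitary $W\in A\otimes B$ such that $W_l$ and $W_r$ are unital *-homomorphisms which extend to isomorphisms $A^\vee\to B$ and $B^\vee\to A$. Let $\mathfrak{SIN}$ be the category of coinvolutive bialgebras which have a dual.
\end{definition}

The dual is unique. Indeed, after identifying $B$ with $A^\vee$, the map $W_l$ is the canonical one, which determines $W$. As $W_l$ has dense range, $W_r$ is injective, which determines the *-algebra structure of $B^\star$.

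\begin{tm}\label{duality}
The map $A\mapsto A^\vee$ is a contravariant duality functor on $\mathfrak{SIN}$. For a locally compact group $G$, the algebra $C(G)$ belongs to $\mathfrak{SIN}$ if and only if $G$ is a SIN-group. In this case
$$
C(G)^\vee=\hatC(G),\qquad\hatC(G)^\vee=C(G).
$$
In particular, $C(G)^\vee=C(\widehat G)$ for Abelian $G$.
\end{tm}
\begin{proof}
The definition is symmetric, so $A^\vee\in\mathfrak{SIN}$ and $A^{\vee\vee}=A$ for $A\in\mathfrak{SIN}$. Let $\phi:A\to A'$ be a morphism in $\mathfrak{SIN}$, and let $W$, $W'$ be the corresponding unitaries. Since $U_l\circ\phi^\star=((\phi\otimes\id)U)_l$, the transpose $\phi^\star$ extends to a continuous unital *-homomorphism $\phi^\vee:A'^\vee\to A^\vee$. It is characterized by
\begin{equation}\label{functor}
(\id\otimes\phi^\vee)W'=(\phi\otimes\id)W.
\end{equation}
Slicing gives $W'_r\circ(\phi^\vee)^\star=\phi\circ W_r$. As $W'_r$ is injective, $(\phi^\vee)^\star$ is a unital *-homomorphism, so $\phi^\vee$ is a morphism. The symmetry of \eqref{functor} gives $\phi^{\vee\vee}=\phi$, and clearly $(\psi\phi)^\vee=\phi^\vee\psi^\vee$.

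Now let $G$ be any locally compact group. We have $C(G)\otimes B=C(G,B)$, and the unitaries $U$ in the definition of $C(G)^\vee$ are the norm continuous representations of $G$. So $C(G)^\vee=\hatC(G)$. The only possible $W$ is $W(t)=\delta_t$, and for it $W_r$ is the inclusion $\K(G)\subset C(G)$. Thus $C(G)\in\mathfrak{SIN}$ if and only if this inclusion extends to an isomorphism $\hatC(G)^\vee\to C(G)$.

Let $U\in\hatC(G)\otimes B$ be such that $U_l$ is a unital *-homomorphism. By Lemma \ref{envelope}(1), $U_l$ factors through an embedding $C(X)\subset B$ with $X\subset\Omega(G)$ compact. Then $U$ has the same slices as the function $x\mapsto x$ on $X$, regarded as an element of $\hatC(G)\otimes C(X)$, so it equals this function. Conversely, every compact $X\subset\Omega(G)$ arises in this way. The element $U$ is unitary if and only if $X$ lies in the set $Y$ of unitary elements of $\Omega(G)$. Hence $\hatC(G)^\vee=\varprojlim_{X\subset Y}C(X)$.

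By Lemma \ref{envelope}(2), $C(G)\in\mathfrak{SIN}$ if and only if $\delta:G\to Y$ is a proper bijection. By Propositions \ref{necessity} and \ref{unitary}, this holds exactly for SIN-groups.
\end{proof}

\section{Two amalgamated products}\label{sec-amalgams}

We show that neither of the conditions at the ends of \eqref{chain} can replace singularity in Theorem \ref{main}. All groups here are discrete.

\begin{ex}
\emph{There is a non-reflexive amalgam of two copies of $A=SL_3(\Z)$, all of whose Kazhdan subgroups are residually finite.}

The group $A$ is Kazhdan, and its finite-dimensional unitary representations have finite image \cite{steinberg}. It contains a non-Abelian free subgroup $F$ which is dense in the profinite topology \cite{SV}. Let $u,v$ be two elements of a basis of $F$.

Every sequence of cosets $c_iM_i$ of normal subgroups of finite index in $A$ has a free family of representatives. Indeed, we may take $c_i\in F$. Multiplying on both sides by a high power of $v$ lying in $M_i$, we may assume that the reduced word $c_i$ begins and ends with $v$. Choose distinct integers $k_i$ with $u^{k_i}\in M_i$. Then the elements $u^{k_i}c_iu^{-k_i}\in c_iM_i$ form a free family.

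Enumerate all pairs of such cosets, and apply this to each coordinate. We get two embeddings of a free group $L$ into $A$, for which the diagonal image of $L$ is profinitely dense in $A\times A$. Let $\Gamma=A_1*_LA_2$ be the corresponding amalgam. A Kazhdan subgroup of $\Gamma$ fixes a vertex of the Bass--Serre tree \cite[Section 2.3]{BHV}, so it embeds in $A$ and is residually finite.

Let $p_i\in C^*(A_i)\subset C^*(\Gamma)$ be the Kazhdan projections. For a representation $\pi$ of $\Gamma$, put $e_i=e_{\pi|A_i}$. Suppose that finite-dimensional irreducible subrepresentations $V_i$ of $\pi|A_i$, $i=1,2$, are not orthogonal. The orthogonal projection $V_1\to V_2$ is then a nonzero $L$-invariant vector of $\overline{V_1}\otimes V_2$. By density it is invariant under $A\times A$, so $V_1$ and $V_2$ are both trivial. Hence
$$
(e_1-\pi(p_1))e_2=0=e_1(e_2-\pi(p_2)),
$$
and $\pi(p_1p_2)=e_1e_2$. By \eqref{ap}, $p_1p_2\in\Omega(\Gamma)$. Since $\lambda(p_1p_2)=0$, the group $\Gamma$ is not reflexive.
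\end{ex}

When the amalgamated subgroup is closed instead of dense, the result is the opposite.

\begin{prop}\label{tree}
Let $\Gamma=A*_CB$, where $A$ and $B$ are reflexive and $C$ is closed in the profinite topologies of both. Then $\Gamma$ is reflexive.
\end{prop}
\begin{proof}
Let $x\in\Omega(\Gamma)$, and let $T$ be the Bass--Serre tree, with metric $d$ and base vertex $o$. On any tree and for $0<r<1$, the kernel $r^{d(v,w)}$ is positive definite \cite[Appendix C]{BHV}. So the functions $k_w(g)=r^{2d(go,w)}$ lie in the unit ball of $B(\Gamma)$. Fix $r$ so close to $1$ that $k_o(x)\ne0$.

For adjacent vertices $u,w$ we have $(k_u-r^2k_w)(k_w-r^2k_u)=0$, so $k_u(x)=r^{\pm2}k_w(x)$. As $|k_w(x)|\le1$, there is a vertex $w$ at which $|k_w(x)|$ is maximal. Fix it. For a set $U$ of edges at $w$, let $J_U$ be the indicator function of those $g$ for which the geodesic from $w$ to $go$ starts with an edge of $U$. If $U$ is a single edge $[w,u]$, then $J_Uk_w=(k_u-r^2k_w)/(r^{-2}-r^2)$. By maximality,
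\begin{equation}\label{edge}
(J_Uk_w)(x)=0\quad\text{if }|U|\le1.
\end{equation}

Let $\Lambda$ be a normal subgroup of finite index in the stabilizer of $w$. Subdivide each edge of $T$, and at every vertex $gw$ identify the half-edges lying in the same orbit of $g\Lambda g^{-1}$. We get a $\Gamma$-tree containing the vertices of $T$, with metric $d'$. Its edges at $w$ correspond to the finitely many $\Lambda$-orbits $U$ of edges of $T$ at $w$. Put $k'_v(g)=r^{d'(go,v)}$. For each orbit $U$, with end vertex $u$ in the new tree, $J_Uk'_w=(k'_u-rk'_w)/(r^{-1}-r)$, so the norms of these functions are bounded independently of $\Lambda$. Moreover,
$$
k'_w=I+\sum_UJ_Uk'_w,
$$
where $I$ is the indicator function of $\{g:go=w\}$. The terms have disjoint supports, so at most one of them is nonzero at $x$.

Suppose that $I(x)=0$. Then $k'_w(x)=(J_{U_\Lambda}k'_w)(x)$ for some orbit $U_\Lambda$. As $C$ is profinitely closed, any two distinct edges at $w$ lie in different $\Lambda$-orbits when $\Lambda$ is small enough. Hence $k'_w\to k_w$ pointwise as $\Lambda$ decreases, and along a subnet $U_\Lambda$ converges pointwise to a set $U$ with $|U|\le1$. In the limit $k_w(x)=(J_Uk_w)(x)$, which contradicts \eqref{edge}.

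Thus $I(x)\ne0$. So $w=to$ for some $t\in\Gamma$, and by Lemma \ref{basic}(2), $t^{-1}x\in\Omega(\Gamma_o)=\Gamma_o$, where $\Gamma_o$ is the stabilizer of $o$. Hence $x\in\Gamma$.
\end{proof}

\begin{ex}
\emph{There is an infinite finitely presented reflexive group whose only amenable trace is $1$.}

Let $A$ be the inverse image of $Sp_6(\Z)$ in the threefold cover of $Sp_6(\R)$, and let $z$ generate the kernel of the covering. The group $A$ is finitely presented and Kazhdan. It is finite-by-linear, so it has no singular subgroup by Proposition \ref{bounds}(2). By Deligne's theorem \cite{deligne}, $z$ lies in every subgroup of finite index. By Malcev's theorem it then acts trivially in every finite-dimensional representation.

Every amenable trace $\tau$ of $A$ satisfies $\tau(z)=1$ (compare \cite{kirchberg}). Indeed, let $p$ be the Kazhdan projection. By \eqref{ap}, $(\pi\otimes\rho)(p)\le e_\pi\otimes e_\rho$ for all $\pi,\rho$, so $(z\otimes1)\Delta p=\Delta p$. The state $\omega$ associated with $\tau$ has $\omega(\Delta p)=\e(p)=1$, whence $\tau(z)=\omega(z\otimes1)=1$.

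The standard embedding $SL_3(\R)\subset Sp_6(\R)$ lifts to the threefold cover, because $\pi_1(SL_3(\R))$ has order $2$. Let $c\in A$ be the lift of a permutation matrix of order $3$. This matrix normally generates $SL_3(\Z)$: modulo it, the elementary matrices satisfy $e_{12}=e_{23}$, so $e_{13}=[e_{12},e_{23}]=1$. In turn $SL_3(\Z)$ normally generates $Sp_6(\Z)$: its normal closure contains the short root elements, and hence the long ones by the commutator formula. So $z$ and $c$ normally generate $A$.

The subgroup $C=\langle z,c\rangle\simeq(\Z/3)^2$ is profinitely closed, being the inverse image of a finite subgroup of $Sp_6(\Z)$. Let $\Gamma=A*_CA$, where the identification interchanges $z$ and $c$. It is reflexive by Proposition \ref{tree}. If $\tau$ is an amenable trace of $\Gamma$, the normal subgroup $\{t:\tau(t)=1\}$ contains the element $z$ of each factor, and hence the element $c$ of each factor. So $\tau=1$.
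\end{ex}

\section{Hopf algebras in the strict sense}\label{sec-strict}

The objects of the category $\mathfrak{Moore}$ of \cite{kuz} are $\odot$-algebras, which means that their multiplication extends continuously to $A\odot A$. We need only two facts about $\odot$ \cite[\S7]{akb}. It is a bifunctor, and for a Banach space $B$ it induces the topology of the injective norm on the algebraic tensor square of $B$. The discrete case of the next theorem is in \cite[Section 5]{kuz}, and the estimate in the proof is a variant of Aristov's \cite{aristov}.

\begin{tm}
If $G$ is reflexive, or merely a SIN-group, and $\hatC(G)$ is a $\odot$-algebra, then $G$ is a Moore group.
\end{tm}
\begin{proof}
By Theorem \ref{main}, $G$ is a SIN-group in both cases. Let $\pi$ be an irreducible representation. For a small compact invariant neighbourhood $U$ of $e$, the operator $\pi(I_U)$ commutes with $\pi(G)$ and is nonzero, so it is a scalar $c\ne0$. Thus $\pi(t)=c^{-1}\pi(I_{tU})$ is norm continuous.

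Let $B$ be the full \cst-algebra of $G$ taken with the discrete topology. It maps continuously to $\hatC(G)$, so $b\otimes b'\mapsto\pi(bb')$ is bounded for the injective norm.

Let $\xi_1,\dots,\xi_n$ be orthonormal vectors in the space of $\pi$. The row formed by the operators $\langle\cdot,\xi_1\rangle\xi_i$ has norm $1$. By Kaplansky's density theorem for $M_n(B)$, there are $b_i\in B$ with $\|\sum b_ib_i^*\|\le1$ and $\|\pi(b_i)\xi_1\|^2\ge1/2$. Then $\|\sum c_ib_i\|^2\le\sum|c_i|^2$ for all scalars $c_i$. Hence $\sum|f(b_i)|^2\le1$ and $\sum|f(b_i^*)|^2\le1$ for every functional $f$ of norm at most $1$. So $\sum b_i^*\otimes b_i$ has injective norm at most $1$, while $\|\pi(\sum b_i^*b_i)\|\ge n/2$. Therefore $n$ is bounded.
\end{proof}

One might hope to reach all groups with finer envelopes, as suggested in the introduction to \cite{akb-env}, or with another tensor product. If one keeps both the Hopf axioms and the dual algebra $C(\widehat G)$ of an Abelian group, this is impossible.

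\begin{prop}
Consider any tensor category with unit object $\C$, whose objects are Hausdorff locally convex spaces and whose morphisms are the continuous linear maps. Let $F$ be a functor from discrete groups to Hopf algebras in this category, with natural homomorphisms $u$ from $\Gamma$ to the group-like elements of $F(\Gamma)$. Suppose that for Abelian $\Gamma$ we have $F(\Gamma)=C(\widehat\Gamma)$ as a locally convex space, with $u(t)(\xi)=\xi(t)$. Then $u$ is not injective for some countable nilpotent group.
\end{prop}
\begin{proof}
Let $X=\bigoplus_{i\ge1}\Z/2$, with the standard bilinear form $s\cdot t$. Let $\Gamma=X\times X\times\Z/2$, with the product
$$
(s,t,j)(s',t',j')=(s+s',\,t+t',\,j+j'+s\cdot t').
$$
For $x_s=(s,0,0)$, $y_t=(0,t,0)$ and $z=(0,0,1)$ we have $x_sy_tx_sy_t=z^{s\cdot t}$.

The homomorphisms $(s,t)\mapsto x_s$ and $(s,t)\mapsto y_t$ induce morphisms $\alpha,\beta:F(X\times X)\to F(\Gamma)$. Their convolution $\Phi=\alpha*\beta*\alpha*\beta$ is built from $\alpha$, $\beta$, the comultiplication and the multiplication, so it is a continuous linear map. As $u(s,t)$ is group-like, $\Phi(u(s,t))=u(z^{s\cdot t})$. Put
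$$
w_n=4^{-n}\sum_{s,t\in(\Z/2)^n}(-1)^{s\cdot t}\,u(s,t).
$$
Summing first over $s$, we see that $w_n$ takes only the values $\pm2^{-n}$ on the dual group of $X\times X$. So $w_n\to0$. On the other hand,
$$
\Phi(w_n)=\frac{1+2^{-n}}2\,u(e)-\frac{1-2^{-n}}2\,u(z).
$$
Hence $u(z)=u(e)$.
\end{proof}

\end{document}
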